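\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbr{{\mathbb R}}
\def\bfm{{\bf m}}
\def\calc{{\mathcal C}}
\def\call{{\mathcal L}}

\begin{document}

\title[CSC Sasaki Metrics Beyond Twist One]{Constant Scalar Curvature Sasaki Metrics Beyond Twist One Bott Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer and T{\o}nnesen-Friedman proved that a Boothby-Wang manifold over a twist 1 stage 3 Bott orbifold has a constant scalar curvature (CSC) ray in its Sasaki cone. We extend this to certain $\bbc\bbp^1$-bundles whose base has a negatively curved factor, and to $\bbc\bbp^2$-bundles, where the admissible construction is not available. Over a product of scalar-flat manifolds the latter result needs no restriction on the degrees or the ramification. We then show that the theorem is false for twist 2: there are smooth polarized stage 3 Bott manifolds over which no Reeb vector field is even K-semistable.
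\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Every Sasaki cone contains a ray with vanishing Sasaki-Futaki invariant \cite{BHL18}. Whether it contains a ray of constant scalar curvature (CSC) metrics is therefore a question of stability. Boyer and T{\o}nnesen-Friedman \cite{BT21} answered it affirmatively over their KS orbifolds, the twist 1 stage 3 Bott orbifolds given by $\bbp(\mathcal O\oplus\mathcal O(n_1,n_2))\to\bbc\bbp^1\times\bbc\bbp^1$ with ramification along the two sections. With Huang and Legendre \cite{BHLT23} they went on to treat admissible manifolds over local products of nonnegative CSC K\"ahler manifolds. Various joins are covered by \cite{BT16,BT26}. All of these proofs reduce to an ordinary differential equation. The examples without CSC rays in \cite{BHLT23,BT26} have base factors of negative curvature.

One may try to enlarge the class of KS orbifolds by changing the base, the fiber, or the twist. We consider all three. Let $N=\prod_aN_a$ be a product of compact Hodge manifolds $(N_a,\omega_a)$ of constant scalar curvature $2s_a$, and let
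$$S=\bbp(L_0\oplus\dots\oplus L_r)\longrightarrow N,\qquad n=\dim_\bbc S,$$
where each $c_1(L_i)$ is an integral combination of the $[\omega_a/2\pi]$. We allow any ramification divisor $\Delta_\bfm=\sum(1-\frac1{m_i})D_i$ along the coordinate divisors. Let $\Omega$ be a K\"ahler class that is a multiple of a rational combination of $c_1(\mathcal O_S(1))$ and the $[\omega_a/2\pi]$. Scale it so that a line in a fiber has area $2\pi$, and write $\sum_a\ell_{ai}[\omega_a]$ for its restriction to the $i$th coordinate section.

\medskip
\noindent{\bf Main Theorem 1}. {\it Let $M$ be a Boothby-Wang manifold over $(S,\Delta_\bfm)$ defined by a multiple of $\Omega$. Up to isotopy, its Sasaki cone contains a CSC ray in each of the following cases.
\begin{enumerate}
\item $r=1$ and at most one $s_a$ is negative. If one is, we assume that the others vanish or that $c_1^{orb}\cdot\Omega^{n-1}\leq0$.
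\item $r=2$ and all $s_a$ vanish.
\item $r=2$, the $s_a$ are arbitrary, and $C\leq\ell_{ai}\leq R\,\ell_{aj}$ for all $a,i,j$. Here $R\geq1$ is any number, and $C$ depends only on $R$, $\bfm$ and the $(N_a,\omega_a)$.
\end{enumerate}
The scalar curvature can be taken positive in cases {\rm(2)} and {\rm(3)}, and in case {\rm(1)} if no $s_a$ is negative.}
\medskip

Case (1) contains the Main Theorem of \cite{BT21}. Only the negative factor is new there, and the proof is short. The substance lies in (2) and (3), where the equation is a genuine PDE. Case (3) applies in particular over $\bbc\bbp^1\times\bbc\bbp^1$. The closest K\"ahler results are those of Jubert \cite{Jub21} on extremal metrics on $\bbc\bbp^2$-bundles over an elliptic curve, and the stability criterion of Delcroix and Jubert \cite{DJ22}.

The statement one would most like to have is that the word ``twist 1'' can be deleted from \cite{BT21}. At stage 2 there is no restriction, by Legendre's theorem on cones over quadrilaterals \cite{Leg11}. We show that the statement fails at stage 3, even without ramification.

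\medskip
\noindent{\bf Main Theorem 2}. {\it Let $M^7_{w,j}$ be the simply connected regular Sasaki manifold over the polarized stage 3 Bott manifold with Delzant polytope
$$0\leq t_3\leq1,\quad 0\leq t_2\leq 2j(1-t_3)+wt_3,\quad 0\leq t_1\leq 18j^2(1-t_3)+5000\,t_3+t_2 .$$
For every sufficiently large integer $w$ and all integers $j\geq j_0(w)$, no Reeb vector field in the full four dimensional Sasaki cone of $M^7_{w,j}$ is K-semistable. In particular, this cone contains no CSC ray.}
\medskip

Thus neither the Main Theorem of \cite{BT21} nor its K-semistability corollary extends to twist 2.

\section{The Bundles and Their Sasaki Cones}

We recall the momentum description of our Sasakian structures. See \cite{Leg11} for the toric case and \cite{ACGT11,AC21} for the generalized Calabi construction and its Sasaki version.

In the setting of Main Theorem 1 the fiberwise torus has moment cone $\calc=\bbr_{\geq0}^{r+1}$, whose facets are labelled by the linear forms $m_ix_i$. Put
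$$\ell_a=\sum_i\ell_{ai}x_i,\qquad p=\prod_a\ell_a^{d_a},\qquad \Phi=\sum_a\frac{s_a}{\ell_a},$$
where $d_a=\dim_\bbc N_a$, and let $d=\sum d_a$. For a toric manifold $\calc$ is the usual moment cone with its primitive labels, $p=1$ and $\Phi=0$. A facet with label $G$ carries the measure $d\sigma=\delta(G)\,dx$.

A Reeb vector field in the Lie algebra of the torus is a linear form $\xi$ that is positive on $\calc\setminus\{0\}$. Let $\Delta=\calc\cap\{\xi=1\}$, with the induced measures. Each symplectic potential $u$ on $\Delta$ defines a Sasakian structure with Reeb vector field $\xi$, which we call {\it compatible}. Its transverse scalar curvature is $2\Phi-p^{-1}\sum(pu^{ij})_{ij}$, where $(u^{ij})$ is the inverse Hessian. Define
$$\call(f)=\int_{\partial\Delta}fp\,d\sigma+\int_\Delta(\Phi-\lambda)fp\,dx,$$
with the constant $\lambda$ determined by $\call(1)=0$. If the scalar curvature is $2\lambda$, then Donaldson's integration by parts \cite{Don02} gives
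\begin{equation}\label{parts}
\call(f)=\frac12\int_\Delta\sum u^{ij}f_{ij}\,p\,dx .
\end{equation}
We call $\call$ {\it semistable} if $\call(f)\geq0$ for all continuous convex $f$. A convex function is {\it normalized} if $f\geq f(x_*)=0$ at a fixed interior point $x_*$. A semistable $\call$ is {\it uniformly stable} if there is $\delta>0$ with $\call(f)\geq\delta\int_{\partial\Delta}fp\,d\sigma$ for all normalized $f$.

The next lemma is a special case of the argument of \cite{Leg11,BHL18}.

\begin{lemma}\label{EH}
For $\calc=\bbr^{r+1}_{\geq0}$ and any real $s_a$ and $\ell_{ai}>0$, set
$$V=\int_\calc pe^{-\xi}dx,\qquad {\bf H}(\xi)=V^{-\frac n{n+1}}\Bigl(\int_{\partial\calc}pe^{-\xi}d\sigma+\int_\calc\Phi pe^{-\xi}dx\Bigr).$$
Then ${\bf H}$ is a function on the space of Reeb rays that tends to $+\infty$ at the boundary. It has the sign of $\lambda$, and at its critical points $\call$ vanishes on affine functions.
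\end{lemma}

\begin{proof}
Scale invariance and the last sentence follow by integrating out the radial variable. Scale $\xi=\sum\xi_ix_i$ so that $\min\xi_i=1$, and let $t=\max\xi_i>1$. As $p$ is comparable to $|x|^d$, the volume $V$ is comparable to $\prod\xi_i^{-1}\geq t^{-r}$. A facet with $\xi_i=t$ contributes at least $ctV$, and the integral involving $\Phi$ is $O(V)$. Hence ${\bf H}\geq c't^{1-r/(n+1)}$ for large $t$.
\end{proof}

\section{Existence of CSC Rays}

\subsection{Fibers of dimension one}
We prove case (1). Let $\xi$ minimize ${\bf H}$ and identify $\Delta$ with $[-1,1]$. The function $F(z)=\call((\,\cdot-z)_+)$ satisfies $F''=(\Phi-\lambda)p$ and $F(\pm1)=0$, and $\mp F'(\pm1)>0$ are the masses of $p\,d\sigma$ at the endpoints. So $u''=p/2F$ defines a CSC metric provided that $F>0$ on $(-1,1)$. We check this by root counting, as in \cite{ACGT08}.

If positivity fails, $F$ has an interior local minimum $z_2$. Since $F'(-1)>0>F'(1)$, there are $z_1<z_2<z_3$ such that
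\begin{equation}\label{signs}
\Phi-\lambda<0\ \text{ at $z_1$ and $z_3$},\qquad \Phi-\lambda\geq0\ \text{ at $z_2$}.
\end{equation}
This is impossible if all $s_a\geq0$, for then $\Phi$ is convex. It is impossible if only one $s_a$ is nonzero, for then $\Phi$ is monotone. In the remaining case let $s_1$ be the negative one. We have ${\bf H}\leq0$ on the Boothby-Wang ray, hence $\lambda\leq0$ at the minimizer. The function
$$\ell_1\Bigl(\Phi-\frac\lambda\xi\Bigr)=s_1+\sum_{a\neq1}s_a\frac{\ell_1}{\ell_a}+|\lambda|\frac{\ell_1}\xi$$
is homogeneous of degree zero on $\calc$ and convex on the segment $\ell_1=1$. This again excludes \eqref{signs}. \qed

\subsection{Weighted triangles}
Now let $\Delta$ be a triangle with vertices $e_0,e_1,e_2$. The $\ell_a$ may be any positive affine functions, and $d\sigma$ is $c_i$ times Lebesgue measure on the edge opposite $e_i$.

\begin{proposition}\label{triangle}
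Suppose that $\call$ vanishes on affine functions, that $\lambda>0$, and that
\begin{equation}\label{crit}
\Phi_i:=\sum_a\frac{s_a\,\ell_a(e_i)}{\ell_a^2}<\lambda\quad\text{on $\Delta$ for }i=0,1,2.
\end{equation}
Then all $c_i$ are positive and $\call$ is uniformly stable.
\end{proposition}

Averaging \eqref{crit} with the barycentric coordinates of a point shows that $\Phi<\lambda$. A {\it corner} of $\Delta$ is a triangle $T\subset\Delta$ having a vertex $e_i$ and two sides along the edges through $e_i$. Denote its third side by $I$ and put
$$\call_T(f)=\int_{\partial T\setminus I}fp\,d\sigma+\int_T(\Phi-\lambda)fp\,dx .$$
The key point is the following.

\begin{lemma}\label{corner}
If \eqref{crit} holds, then $\call_T$ is not semistable for any corner $T$.
\end{lemma}

\begin{proof}
Consider the vector field $X=e_i-x$ and the convex function $\psi=\sum_ad_a\ell_a(e_i)/\ell_a$. Then $Xp=(\psi-d)p$ and $X\Phi=\Phi-\Phi_i$. Along the two sides through $e_i$, the divergence of $pX$ is $(\psi-d-1)p$. In $T$ we have
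$$\operatorname{div}\bigl((\Phi-\lambda)pX\bigr)=(\psi-d-1)(\Phi-\lambda)p+(\lambda-\Phi_i)p .$$
Let $h$ be affine with $h=0$ on $I$ and $h(e_i)=1$, so that $Xh=1$ on $I$. Let $\kappa$ be the density at $0$ of the push-forward by $h$ of the signed measure $\call_T$. Applying the divergence theorem to $T$ and to the two sides, and adding, we get
$$\call_T(\psi-d-1)+\int_T(\lambda-\Phi_i)p\,dx+\kappa=0 .$$
The middle term is positive. If $\call_T$ were semistable, the first term would be nonnegative, and so would $\kappa=\lim_{\epsilon\downarrow0}2\epsilon^{-2}\call_T((\epsilon-h)_+)$.
\end{proof}

The next lemma is a weighted form of Donaldson's reduction to a single crease \cite[Section 5]{Don02}. We include a proof.

\begin{lemma}\label{crease}
Suppose that all $c_i>0$, that $\Phi<\lambda$, and that $\call$ is semistable but not uniformly stable. Then $\call_T$ is semistable for some corner $T$.
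\end{lemma}

\begin{proof}
Write $\call=\nu-\mu$, with the positive measures $\nu=p\,d\sigma$ and $\mu=(\lambda-\Phi)p\,dx$. By Strassen's theorem \cite{Str65}, semistability provides probability measures $\nu_x$ on $\partial\Delta$, with barycenter $x$, such that $\nu=\int\nu_x\,d\mu(x)$. Let $S_x$ be the convex hull of the support of $\nu_x$. It contains $x$ in its relative interior.

Choose normalized $f_k$ with $\nu(f_k)=1$ and $\call(f_k)\to0$. For $y\in\partial\Delta$ and $0\le t\le 1$ we have $f_k(x_*+t(y-x_*))\leq f_k(y)$. Hence the integrals of the $f_k$ are bounded, and are uniformly small over thin neighborhoods of $\partial\Delta$. A subsequence therefore converges locally uniformly in the interior to a normalized $f$ with $\mu(f)=1$. In particular $f$ is not affine. Extend $f$ to $\partial\Delta$ by radial limits. It is lower semicontinuous, and $\nu(f)\leq1$ by Fatou's lemma. So Jensen's inequality $\nu_x(f)\geq f(x)$ is an equality for almost every interior $x$, and we consider only such $x$. For them $f$ agrees on $S_x$ with any affine function supporting it at $x$.

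A {\it contact set} is a set $\Gamma=\{f=g\}$ with $g\leq f$ affine. It is closed and convex. If the relative interior of $S_x$ meets $\Gamma$, then $S_x\subset\Gamma$, because $f-g$ is affine and nonnegative on $S_x$.

We claim that some contact set $\Gamma$ contains a full chord $I$ through the interior of $\Delta$ and lies on one closed side of $I$. Take the contact set of a supporting function at one of our points $x$. If it has empty interior, it contains the chord $S_x$ and equals it. Otherwise $S_y\subset\Gamma$ for almost all $y\in\Gamma$, so $\Gamma$ is the convex hull of $\Gamma\cap\partial\Delta$. As $\Gamma\neq\Delta$, it has a boundary point interior to $\Delta$. A supporting line there meets $\Gamma$ in a segment whose endpoints are extreme in $\Gamma$, and hence lie on $\partial\Delta$. This proves the claim.

No $S_x$ has points strictly on both sides of $I$, since its relative interior would then meet $\Gamma$. One side of $I$ is a corner $T$. As $\nu$ has no atoms, $\nu|_T=\int_T\nu_x\,d\mu(x)$. By Jensen's inequality $\call_T$ is semistable.
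\end{proof}

\begin{proof}[Proof of Proposition \ref{triangle}]
Keeping $\lambda$ fixed, first scale the $s_a$ to zero by a common factor, and then move the $\ell_a$ linearly to $1$. Condition \eqref{crit} persists. Along this path define the $c_i$ by requiring that $\call$ vanish on affine functions. This determines them uniquely and continuously, since the $p$-weighted barycenters of the three edges are not collinear. At the end of the path $\call(f)=\frac\lambda2\int_\Delta(x-\bar x)\cdot\nabla f\,dx$, with $\bar x$ the centroid. This functional has $c_i>0$ and is semistable.

The set of parameters for which all $c_i\geq0$ and $\call$ is semistable is thus nonempty, and it is closed. At such a parameter no $c_i$ vanishes, by Lemma \ref{corner} with $T=\Delta$. Then $\call$ is uniformly stable by Lemmas \ref{corner} and \ref{crease}. These conclusions are open conditions, because $\int_\Delta f\,dx\leq C\int_{\partial\Delta}f\,d\sigma$ for normalized $f$. So they hold along the whole path.
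\end{proof}

\subsection{From stability to CSC metrics}
We use He's Sasaki version of the Chen-Cheng compactness theorem \cite{He18}: for a fixed Reeb vector field and transverse complex structure, Sasaki metrics with bounded scalar curvature and bounded entropy are uniformly equivalent, and their potentials modulo constants are precompact in $C^{3,\alpha}$. We combine it with Donaldson's continuity method, as Li, Lian and Sheng \cite{LLS21} do in the K\"ahler case.

\begin{proposition}\label{exist}
If $r=2$ and $\call$ is uniformly stable, then $\xi$ is the Reeb vector field of a compatible CSC metric.
\end{proposition}

\begin{proof}
Fix a potential $u_0$, with scalar curvature $2\lambda_0(x)$. We seek normalized potentials $u_t$ with scalar curvature $2\lambda_t$, where $\lambda_t=(1-t)\lambda_0+t\lambda$. Replacing $\lambda$ by $\lambda_t$ gives the functional $\call_t=(1-t)\call_0+t\call$. By \eqref{parts}, $\call_0$ is semistable. Hence $\call_t$ vanishes on affine functions and is uniformly stable with constant $t\delta$.

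By \cite{AC21} our equation is a weighted scalar curvature equation on the compact toric fiber. Its linearization in $u$ is the weighted Lichnerowicz operator \cite{Lah19}, which is elliptic and self-adjoint, with kernel given by the affine functions. Since $\call_t$ vanishes on these, the implicit function theorem shows that the set of $t$ with a solution is open.

It remains to prove closedness for $t\geq t_0>0$. Taking $f=u_t$ in \eqref{parts} gives $\call_t(u_t)=\int_\Delta p\,dx$. So $\int_{\partial\Delta}u_t\,d\sigma$ and $\int_\Delta u_t\,dx$ are bounded, and the latter bounds the $d_1$-distance to $u_0$. Moreover, $u_t$ minimizes the convex functional
$$\mathcal M_t(u)=-\int_\Delta\log\det(u_{ij})\,p\,dx+2\call_t(u).$$
It follows that $\mathcal M_1(u_t)$ is bounded above. Now $\mathcal M_1$ is the K-energy, up to normalization, and it differs from the entropy by a term that is bounded on $d_1$-bounded sets. Thus the entropy is bounded, as is the scalar curvature $2\lambda_t$. He's theorem and Schauder estimates give smoothly convergent subsequences. Their limits are compatible, since compatibility means that the K\"ahler potential is a function of the moment map of $u_0$.
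\end{proof}

\begin{proof}[Proof of cases {\rm(2)} and {\rm(3)} of Main Theorem 1]
In case (2), take a minimizer of ${\bf H}$. Then $\Phi_i=0<\lambda$, so Propositions \ref{triangle} and \ref{exist} apply.

For (3), consider any sequence of data with $\ell_{ai}\to\infty$ and $\ell_{ai}\leq R\ell_{aj}$. Dividing the pair $(\ell_a,s_a)$ by $\max_i\ell_{ai}$ leaves $\Phi$ unchanged and multiplies $p$ by a constant. Along a subsequence the rescaled data converge to data with $s_a=0$ and $\ell_{ai}>0$. The functions ${\bf H}$ converge locally uniformly, and the limit is proper by Lemma \ref{EH}. So they eventually have local minima in a fixed compact set of rays. There $\lambda$ is bounded below by a positive constant, while $\Phi_i\to0$. Hence \eqref{crit} eventually holds, which proves the existence of $C$.

In all cases where positivity is asserted we have $\lambda>0$, and a transverse homothety makes the scalar curvature of $M$ positive.
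\end{proof}

\section{Bott Manifolds of Twist Two}

\subsection{The moment cone}
The polytope of Main Theorem 2 is integral and has an edge of lattice length one, so $M^7_{w,j}$ is simply connected. Put
$$\beta=\tfrac92,\qquad K=9j,\qquad \tau=\frac{5000}w,$$
and assume $\tau\leq\frac16$. Homogenizing $P=2j(1-t_3)$, $Q=wt_3$, $Z=t_2$ and $U=t_1$, we find that the moment cone is given by $P,Q,Y,Z,U,W\geq0$, where
$$Y+Z=P+Q,\qquad U+W=\ell:=KP+\tau Q+Z .$$
Let $\mu=e^{-\xi}dP\,dQ\,dZ\,dU$ and $V=\mu(1)$. For each of the six coordinates $G$ let $\sigma_G=\delta(G)\mu$. The boundary measure is
$$\nu=\frac K\beta\sigma_P+w\sigma_Q+\sigma_Y+\sigma_Z+\sigma_U+\sigma_W .$$

Suppose that $\xi$ is K-semistable, as it is when it carries a CSC metric \cite{CS18}. Rational piecewise linear convex functions define toric test configurations, with Donaldson-Futaki invariant a positive multiple of $\call$ \cite{Don02,ACL21}. So $\call$ is semistable. For an invariant CSC metric this is also immediate from \eqref{parts}. After rescaling $\xi$, semistability reads
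\begin{equation}\label{ss}
\nu(f)\geq3\mu(f)\quad\text{for all convex $f$ homogeneous of degree one.}
\end{equation}
Equality holds for linear $f$, and $f=\xi$ gives $\nu(1)=4V$. We shall show that no $\xi$ satisfies \eqref{ss}.

Using the symmetry $U\leftrightarrow W$, write
$$\xi=\eta+kU,\qquad k\geq0,\qquad \eta=AP+yQ+(z-y)Z,\qquad B=A+z-y .$$
The numbers $A,B,y,z$ are values of $\xi$ on the four edges of the facet $U=0$, so they are positive. For any vector $\gamma$ the divergence theorem gives
\begin{equation}\label{div}
\sum_GG(\gamma)\sigma_G(f)=\xi(\gamma)\mu(f)-\mu(\partial_\gamma f).
\end{equation}
Take $\gamma$ with $(P,Q,Y,Z,U,W)=(0,2,1,1,1,2\tau)$, and put $D=3-y-z-k$. Then
\begin{equation}\label{basic}
\nu(f)-3\mu(f)=\frac K\beta\sigma_P(f)+(w-2)\sigma_Q(f)+(1-2\tau)\sigma_W(f)-D\mu(f)-\mu(\partial_\gamma f).
\end{equation}
With $f=P$ we see that $D>0$. In particular $y,z,k<3$.

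\subsection{A priori bounds}

\begin{lemma}\label{bounds}
Fix a sufficiently large $w$, and suppose that \eqref{ss} has solutions for a sequence $j\to\infty$. Then $A,B,y,z,D$ stay in a compact subset of $(0,\infty)$, and $kK$ is bounded.
\end{lemma}

\begin{proof}
The constants implied by $\lesssim$ and $\asymp$ are absolute, and $o(1)$ refers to $j\to\infty$. Let $a=\min(A,B)$, $b=\min(y,z)$ and $\zeta=z-y$. Then $\eta=aP+bQ+|\zeta|T$, where $T=Z$ if $\zeta\geq0$ and $T=Y$ otherwise. The push-forward of $\mu$ to the $(P,Q)$-quadrant has density $he^{-aP-bQ}$, with
$$h(P,Q)=\int_0^{P+Q}e^{-|\zeta|T}\int_0^\ell e^{-kU}dU\,dT\ \asymp\ R\,\min(k^{-1},KP+\tau Q+R').$$
Here $R=\min(P+Q,|\zeta|^{-1})$, while $R'=R$ if $\zeta\geq0$ and $R'=P+Q$ otherwise. The function $h$ is nondecreasing in each variable, and $h(tP,tQ)\leq t^2h(P,Q)$ for $t\geq1$. Its moments are therefore comparable to their values at $P=1/a$, $Q=1/b$:
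\begin{gather*}
V\asymp\frac{h(\frac1a,\frac1b)}{ab},\qquad \sigma_P(1)\asymp\frac{h(0,\frac1b)}b,\qquad\sigma_Q(1)\asymp\frac{h(\frac1a,0)}a,\\
\frac{\mu(P)}V\asymp\frac{\sigma_Q(P)}{\sigma_Q(1)}\asymp\frac1a,\qquad\frac{\mu(Q)}V\asymp\frac{\sigma_P(Q)}{\sigma_P(1)}\asymp\frac1b .
\end{gather*}
Put $m_P=K\sigma_P(1)/\beta V$ and $m_Q=(w-2)\sigma_Q(1)/V$. Both are at most $4$.

\smallskip
{\it Step 1: $a\lesssim1$.} Since $b,|\zeta|<3$, we have $R,R'\geq\frac13$ at $(0,\frac1b)$. Hence
$$h(\tfrac1a,\tfrac1b)\lesssim(1+\tfrac1a)(1+\tfrac Ka)\,h(0,\tfrac1b).$$
So $m_P\leq4$ gives $Ka\lesssim(1+\frac1a)(1+\frac Ka)$, and the claim follows.

\smallskip
{\it Step 2: $D\gtrsim1$.} We have $\ell e^{-k\ell}\leq\int_0^\ell e^{-kU}dU$ and $\ell\geq\sqrt{K\tau PQ}$. Thus for $g=1,P,Q$,
$$\sigma_W(g)\leq\mu(g/\ell)\lesssim\sqrt{ab/K\tau}\;\mu(g)=o(1)\mu(g).$$
Equation \eqref{basic} for $f=1,P,Q$ now gives
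\begin{equation}\label{masses}
m_P+m_Q=1+D+o(1),\qquad m_Q+o(1)\asymp D,\qquad m_P+o(1)\asymp D+b .
\end{equation}
Suppose that $D$ is below a small absolute constant $\delta_0$ and $j$ is large. Then $m_P\geq\frac12$, and so $b\gtrsim1$. By Step 1, $\frac1b\lesssim\frac1a$, whence $h(\frac1a,\frac1b)\lesssim h(\frac1a,0)$ and $m_Q\gtrsim w-2$. For large $w$ this contradicts $m_Q\leq4$. So $D\geq\delta_0$, and \eqref{masses} gives $m_P,m_Q\gtrsim1$. Monotonicity of $h$ gives $m_Q\leq wb$, so $b\gtrsim1/w$.

\smallskip
{\it Step 3: $kK$ is bounded.} Let $\Lambda=48w/\delta_0$ and suppose that $kK\geq2\Lambda$. We test \eqref{ss} with
$$f=(\theta KP-W)_+,\qquad\theta=1-\Lambda/kK\geq\tfrac12 .$$
This function vanishes on the facets $P=0$ and $U=0$. Applying \eqref{div} to the vector $(0,2,1,1,1+2\tau,0)$, we obtain
$$\nu(f)-3\mu(f)=(w-2)\sigma_Q(f)+\sigma_W(f)-(D-2\tau k)\mu(f).$$
On the support of $f$ put $P''=W/\theta K$ and $P'=P-P''$, and write $\xi=(\eta+k\ell)-kW$. The push-forward of $f\mu$ to the octant $P',P'',Q\geq0$ has density proportional to
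$$P'e^{-a'P'-a''P''-b'Q}\,g(P'+P''+Q),\qquad g(t)=\int_0^te^{-|\zeta+k|T}dT .$$
Here $a''=\min(A,B+k)+\Lambda$ and $a'=a''+\theta kK$, while $b'$ and $b'+|\zeta+k|$ are the numbers $y+k\tau$ and $z+k+k\tau$ in some order. These two numbers have sum at most $4$, so
$$\int_0^\infty g(Q)e^{-b'Q}dQ=\frac1{b'(b'+|\zeta+k|)}\geq\frac14 .$$
As $g$ is increasing and $g(t)\leq t$, it follows that
$$\frac{\sigma_Q(f)}{\mu(f)}\leq4\Bigl(\frac2{a'}+\frac1{a''}\Bigr)\leq\frac{12}\Lambda,\qquad\frac{\sigma_W(f)}{\mu(f)}\leq\frac{a''}{\theta K}=o(1).$$
If $w$ is so large that $6\tau\leq\delta_0/4$, then $\nu(f)-3\mu(f)\leq(o(1)-\delta_0/2)\mu(f)$. For large $j$ this violates \eqref{ss}.

\smallskip
{\it Step 4: $a$ is bounded below.} We have $h(0,\frac1b)\lesssim b^{-2}$ and $h(\frac1a,\frac1b)\gtrsim K/\max(kK,a)$. Hence $1\lesssim m_P\lesssim ab^{-2}\max(kK,a)$, and the previous steps bound $a$ below. Since $|A-B|<3$, the lemma is proved.
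\end{proof}

\subsection{The limit $j\to\infty$}

\begin{lemma}\label{limit}
Under the hypotheses of Lemma \ref{bounds} there are positive $A,B,y,z$, with $B-A=z-y$ and $D=3-y-z>0$, such that the numbers
$$\Theta=A^2+AB+B^2,\qquad X=\frac{B^2+y(A+B)}{A^2B^2},\qquad e_Y=\frac\tau{\beta y},\qquad e_Z=\frac{1+\tau}{\beta z}$$
satisfy
\begin{align}
(w-2)y&=D\Bigl(1+\frac{A^3}{z\Theta}\Bigr),\label{F1}\\
e_Y+e_Z&=X+\frac D\Theta,\label{F2}\\
e_Z&=(z-1)X+\frac D\Theta\Bigl(2+\frac{y(A+2B)}{B^2}\Bigr),\label{F3}\\
3&\leq y+3B^2e_Z+2B\sqrt{\tau/\beta},\label{T1}\\
3&\leq z+3A^2e_Y+2A\sqrt{(1+\tau)/\beta}.\label{T2}
\end{align}
\end{lemma}

\begin{proof}
Pass to a subsequence along which $A,B,y,z$ converge and $kK\to\kappa$. Put $v=U/K$ and divide all measures by $K$. We keep their names for the limits, which exist by dominated convergence. Thus $\mu=e^{-\eta-\kappa v}dP\,dQ\,dZ\,dv$ on the region $0\leq v\leq P$. The measures $\sigma_U$ and $\sigma_W$ disappear, and
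$$\nu=w\sigma_Q+\sigma_Y+\sigma_Z+\varepsilon,\qquad\varepsilon=(ye_YY+ze_ZZ)\,e^{-yY-zZ}dY\,dZ\ \text{ on }\{P=v=0\}.$$
The inequality \eqref{ss} persists for piecewise linear $f$.

We first show that $\kappa=0$. On $P>0$ the push-forward of $\nu-3\mu$ to the $(P,v)$-plane has density $\varrho(P)e^{-\kappa v}$. Here $\varrho$ is a linear combination of $e^{-AP}$ and $e^{-BP}$, or of $e^{-AP}$ and $Pe^{-AP}$ if $A=B$, and $\varrho(0)=-D/yz<0$. Since $(\nu-3\mu)(P)=0$, the function $\varrho$ changes sign exactly once, say at $P_0$. Let $m(P)$ be the mean of $v/P$ over $[0,P]$ with weight $e^{-\kappa v}$. If $\kappa>0$, then $m$ is strictly decreasing. So $\nu-3\mu$ is negative on the linear function $v-m(P_0)P$, a contradiction.

Integrating out $v$ now produces the weight $P$. We have $\eta=AY+BZ$ on $Q=0$ and $\eta=BP+zQ$ on $Y=0$, which gives the following integrals.
$$\renewcommand{\arraystretch}{1.7}
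\begin{array}{c|ccc}
f&1&P&Z\\\hline
\sigma_Q(f)&\frac{A+B}{A^2B^2}&\frac{2\Theta}{A^3B^3}&\frac{2A+B}{A^2B^3}\\
\sigma_Y(f)&\frac1{zB^2}&\frac2{zB^3}&\frac2{zB^3}+\frac1{z^2B^2}\\
\varepsilon(f)&\frac{e_Y+e_Z}{yz}&0&\frac{e_Y+2e_Z}{yz^2}
\end{array}$$
For these three functions, integration in $Q$ gives $y\mu(f)=\sigma_Q(f)+\sigma_Y(f)$. In particular $yzV=X$. The limit of \eqref{basic} then says that
$$\bigl((w-2)y-D\bigr)\sigma_Q(f)+y\,\varepsilon(f)-D\sigma_Y(f)$$
equals $0$ for $f=P$, and equals $yV$ for $f=1$ and for $f=Z$. The first two equations are \eqref{F1} and \eqref{F2}. The third is
$$e_Y+2e_Z=zX+\frac{D}{B^2}\Bigl(1+\frac{z(A+2B)}\Theta\Bigr).$$
Subtracting \eqref{F2} and using $z=B-A+y$ gives \eqref{F3}.

Finally take $f=(Z-P-Y/t)_+$ with $t>0$. In the coordinates $(Y,Z,P)$ its support is spanned by $(0,1,0)$, $(t,1,0)$ and $(0,1,1)$, where $\eta$ equals $z$, $z+ty$ and $B$. We find $\sigma_Q(f)=\sigma_Z(f)=0$ and
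$$\mu(f)=\frac t{z^2(z+ty)B^2},\qquad\sigma_Y(f)=\frac1{z^2B^2},\qquad\frac{\varepsilon(f)}{\mu(f)}=B^2\Bigl(2e_Z+\frac{ze_Z+tye_Y}{z+ty}\Bigr).$$
So \eqref{ss} implies $3\leq y+z/t+3B^2e_Z+tB^2ye_Y/z$. Minimizing over $t$ gives \eqref{T1}. Exchanging the roles of $Y$ and $Z$ gives \eqref{T2}.
\end{proof}

\subsection{The limit $w\to\infty$}
In view of Lemmas \ref{bounds} and \ref{limit}, the next lemma completes the proof of Main Theorem 2.

\begin{lemma}
For large $w$ the system of Lemma \ref{limit} has no solution.
\end{lemma}

\begin{proof}
Suppose that there are solutions for a sequence $w\to\infty$, so that $\tau\to0$. With $a=\min(A,B)$, equation \eqref{F2} gives
\begin{equation}\label{abound}
\frac1{\beta z}\leq\frac2{a^2}+\frac{2y}{a^3}.
\end{equation}
Since $y,z<3$, both $A$ and $B$ are bounded. By \eqref{F1}, $(w-2)yz\leq3(z+A)$, so $yz\to0$. After passing to a subsequence there are two cases.

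\smallskip
{\it Case 1: $z=O(y)$.} Then $z\to0$. By \eqref{abound}, either $a^2\leq4\beta z$ or $a^3\leq4\beta yz$. So $a\to0$ and $a^2=O(y)$. From $A\leq a+y$ we get $\limsup A\leq3$ and $A^2e_Y=O(\tau)$. Now \eqref{T2} gives $3\leq6/\sqrt\beta$, which is false for $\beta=\frac92$.

\smallskip
{\it Case 2: $y/z\to0$.} Then $y\to0$, $(B-A)/z\to1$ and $y/B\to0$. Put $u=A/B\in(0,1)$, $E_Y=A^2e_Y$ and $E_Z=A^2e_Z$. The definitions give
$$\beta E_Z(1-u)^2=(1+\tau)\frac{(B-A)^2u^2}z,\qquad 5000\,zE_Z=(1+\tau)\,wy\,E_Y ,$$
and in \eqref{F1} we have $A^3/\Theta=(B-A)u^3/(1-u^3)$. Pass to a subsequence along which $u$ and $z$ converge, and use the same letters for the limits. From \eqref{F2} and \eqref{F3},
\begin{equation}\label{E}
E_Z=z-1+\frac{2(3-z)u^2}{1+u+u^2},\qquad E_Y=2-z-\frac{(3-z)u^2}{1+u+u^2}.
\end{equation}
The two relations above, together with \eqref{F1}, become
\begin{equation}\label{R}
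\beta E_Z(1-u)^2=zu^2,\qquad 5000\,zE_Z(1-u^3)=(3-z)E_Y .
\end{equation}
If $u=1$, then $z=0$ and $E_Y=1$. If $u=0$, then $E_Z=0$, $z=1$ and $E_Y=1$. Both contradict the second equation of \eqref{R}. So $0<u<1$, and \eqref{T1} gives $q:=E_Z/u^2\geq1$.

Substituting $E_Z=qu^2$ and $z=\beta q(1-u)^2$ in the first equation of \eqref{E}, we obtain
$$(q-1)(5u^2-u-1)=\tfrac12\,q\,(1-u)^2(7+3u-11u^2).$$
For $u\leq\frac12$ the left side is nonpositive and the right side is positive. For $u\geq\frac{19}{20}$ the left side is nonnegative and the right side is negative. Hence $\frac12<u<\frac{19}{20}$. Therefore $zE_Z\geq\beta u^2(1-u)^2>\frac1{100}$ and $1-u^3>\frac18$. But $(3-z)E_Y\leq6$ by \eqref{E}, so \eqref{R} gives $5000<4800$, a contradiction.
\end{proof}

\begin{remark}
The argument is by compactness and does not give explicit values of $w$ and $j$. We also do not know whether case (2) of Main Theorem 1 holds for $r\geq3$, or whether the restriction in case (3) can be removed when $N=\bbc\bbp^1\times\bbc\bbp^1$.
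\end{remark}

\end{document}
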